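\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb, latexsym, amsthm, amsmath}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Linear Relations]{A Finiteness Theorem for Linear Relations among Borcherds Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F55, 11F27; Secondary: 11D61, 11G18}
\keywords{Borcherds product, Weil representation, unit equation, Hecke eigenform, additive lift.}

\begin{abstract}
The Borcherds products for an even lattice of signature $(n,2)$ generate a multiplicative group of infinite rank. We prove that for $n\geq 6$ the unit equation theorem nevertheless holds in this group: up to scalars and common factors, only finitely many tuples of Borcherds products of a given length satisfy a non-degenerate linear relation. There is no hypothesis on the discriminant form, the weight or the divisors, and the result holds for all modular forms whose zeros and poles lie on rational quadratic divisors. As consequences, only finitely many Borcherds products for such a lattice are Hecke eigenforms, and only finitely many are additive lifts.
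\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Borcherds \cite{B98} lifted weakly holomorphic modular forms for the Weil representation of an even lattice of signature $(n,2)$ to modular forms on its orthogonal group with infinite product expansions. The multiplicative theory of these products is governed by his obstruction theorem \cite{B99}, which Bruinier and Bundschuh \cite{BB} and Zhang \cite{Z} expressed through scalar-valued forms for the lattices of real quadratic fields. Since the obstructions form a finite-dimensional space, the products for a fixed lattice generate a group of infinite rank.

Much less is known about their sums. Many of the best-known products satisfy linear identities, as in Jacobi's relation between the fourth powers of theta constants. Some are Hecke eigenforms or additive lifts, and either property is again a linear relation, this time between translates of the product. Such coincidences have been classified in a few situations. Martin \cite{M} listed the multiplicative $\eta$-quotients, and Heim and Murase \cite{HM14} showed that Igusa's $\chi_{10}$ is the only Saito--Kurokawa lift of full level that is a Borcherds product. When the lattice varies there are infinitely many coincidences, by the work of Gritsenko, Poor and Yuen \cite{GPY}. The general finiteness theorems for Borcherds products, most recently that of Li and Wang \cite{LW}, concern products with reflective divisors.

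In a multiplicative group of finite rank, linear relations of a given length are controlled by the unit equation theorem; see \cite{ESS}, and Brownawell and Masser \cite{BM} and Voloch \cite{V} for function fields. These results give no finiteness for Borcherds products, whose zeros are not confined to any fixed divisor.

In this note we prove the unit equation theorem for all Borcherds products at once. Fix an even lattice of signature $(n,2)$ with $n\geq 6$ and an integer $r$. Suppose that
\[c_1\Psi_1+\cdots+c_r\Psi_r=0,\qquad c_i\in\mathbb C^\times,\]
where the $\Psi_i$ are meromorphic Borcherds products of a common weight and no proper subsum vanishes. Then \emph{the quotients $\Psi_i/\Psi_j$ belong, up to scalars, to a finite set that depends only on the lattice and on $r$.} This is a special case of our main result, Theorem \ref{Main}. We deduce a statement of Mordell--Lang type (Corollary \ref{Laurent}). We also deduce that only finitely many Borcherds products for the lattice are sums of a bounded number of Hecke eigenforms (Corollary \ref{Eigen}), and that only finitely many are additive lifts (Corollary \ref{Additive}).

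The proof restricts the relation to one carefully chosen modular curve. All Heegner divisors of index at most $m$ together meet this curve in only $O(m^{3/2})$ points. On the other hand, we show that a product of weight zero whose largest index is $m$ has at least about $m^{(n+1)/4}$ zeros and poles there, counted with multiplicity. For $n\geq 6$ and large $m$, this contradicts the inequality of Brownawell--Masser and Voloch. The difficulty is that zeros and poles can cancel on the curve. Restriction amounts to multiplication by a matrix of theta series, as in the work of Ma \cite{Ma} and Zemel \cite{Ze}, and we limit the cancellation by using the unitarity of the Weil representation and H\"ormander's corona theorem \cite{H}. The idea of inverting theta series up to a power of $\eta$ goes back to \cite[Section 8]{B98}.

The note is arranged as follows. Section 1 fixes the notation and treats the orbits of rational quadratic divisors. Section 2 contains the lower bound for matrices of theta series, and Section 3 applies it to a modular curve. We prove the main theorem in Section 4 and turn to eigenforms and additive lifts in Section 5. An example in dimension $10$ closes the note.

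We remark that our argument does not reach the dimensions $n\leq 5$, so the case of Hilbert modular surfaces is left open. It also gives no explicit bound for the finite set.

\section{Modular Forms with Special Divisors}
\noindent
In this section, we define the group of special units and attach two measures of size to its elements.

Let $(V,Q)$ be a rational quadratic space of signature $(n,2)$, with $n\geq 6$ throughout, and put $(x,y)=Q(x+y)-Q(x)-Q(y)$. Since $V$ is isotropic, we may write
\[V=\mathbb Q^2\oplus V_0,\qquad Q(a,b,\kappa)=ab+Q(\kappa),\]
where $V_0$ has signature $(n-1,1)$. Let $\mathcal C$ be a component of the cone of negative vectors in $V_0\otimes\mathbb R$, and let $\mathcal H=V_0\otimes\mathbb R+i\mathcal C$. We identify $Z\in\mathcal H$ with the isotropic line through $\tilde Z=(1,-Q(Z),Z)$. The group $\SO^+(V)$ of rational points in the identity component of $\SO(V\otimes\mathbb R)$ acts on $\mathcal H$. A form $F$ of weight $k$ is a homogeneous function of degree $-k$ on the cone over $\mathcal H$, and we write $F|g=F\circ g$. For $x=(a,b,\kappa)\in V$ with $Q(x)>0$, the \emph{rational quadratic divisor} $x^\perp$ is cut out by the reduced equation
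\begin{equation}\label{Equation}
(x,\tilde Z)=b+(\kappa,Z)-aQ(Z)=0.
\end{equation}

Let $G=\Spin(V)$, let $\mathcal K=\prod_p\mathcal K_p$ be a compact open subgroup of $G(\mathbb A_f)$, and put $\Gamma=G(\mathbb Q)\cap\mathcal K$. The commutator subgroup $\Gamma'$ has finite index in $\Gamma$ \cite{K}. Put $X=\Gamma'\backslash\mathcal H$. By \cite[Section 10]{BaBo}, every $\Gamma'$-invariant meromorphic function on $\mathcal H$ is a rational function on $X$ and is a quotient of holomorphic modular forms.

A \emph{special form} is a nonzero meromorphic modular form for $\Gamma$, of integral weight and possibly with a character, whose zeros and poles lie on rational quadratic divisors. Special forms of weight zero are called \emph{special units}. They form a subgroup $\mathcal U$ of $\mathbb C(X)^\times$. By the Koecher principle, a special form with trivial divisor is constant, so $\mathcal U/\mathbb C^\times$ is torsion-free.

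Suppose that $\Gamma$ preserves an even lattice in $V$ and acts trivially on its discriminant form, as it does when $\mathcal K$ is small. Then the quotient of any two Borcherds products of the same weight for this lattice lies in $\mathcal U$ \cite[Theorem 13.3]{B98}. It follows from \cite[Theorem 3.1]{B99} and \cite{McG} that $\mathcal U/\mathbb C^\times$ has infinite rank.

For $\xi\in V_0$, the translation $Z\mapsto Z+\xi$ comes from the unipotent element
\[t_\xi(a,b,\kappa)=(a,\ b-(\kappa,\xi)-aQ(\xi),\ \kappa+a\xi)\]
of $G(\mathbb Q)$. Choose an even lattice $K\subset V_0$ with $t_\xi\in\Gamma$ for all $\xi\in K$, and put $L=\mathbb Z^2\oplus K$. These $t_\xi$ preserve $L$. Shrinking $\mathcal K$ only enlarges $\mathcal U$ and $\mathbb C(X)$, so in proving the main theorem we may and do assume that $\mathcal K_p$ preserves $L_p=L\otimes\mathbb Z_p$ for every $p$.

\begin{Lem}\label{Local-Global}
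Let $x,x'\in V$ with $Q(x)>0$. If $x'\in\mathcal Kx$, then $x'\in\Gamma x$.
\end{Lem}
\begin{proof}
Write $x'=kx$ with $k\in\mathcal K$. By Witt's theorem, $x'=gx$ for some $g\in\SO(V)$. The orthogonal complement of $x$ is isotropic, so its spinor norm is surjective and we may take $g\in G(\mathbb Q)$. The stabilizer $G_x$ is the spin group of this complement and satisfies strong approximation \cite[Theorem 7.12]{PR}. Hence $g^{-1}k=hk'$ with $h\in G_x(\mathbb Q)$ and $k'\in\mathcal K$. Then $gh\in\Gamma$ and $ghx=x'$.
\end{proof}

\begin{Lem}\label{Bounded-a}
There is a positive integer $a_0$ such that every primitive $x\in L$ with $Q(x)>0$ is $\Gamma$-equivalent to a vector $(a,b,\kappa)$ with $0<a\leq a_0$.
\end{Lem}
\begin{proof}
Let $S$ be a finite set of primes, containing $2$, outside of which $L_p$ is unimodular and $\mathcal K_p$ is its stabilizer. For $p\notin S$, the group $\mathcal K_p$ is transitive on the primitive vectors of $L_p$ of a given norm, by Eichler's criterion \cite[\S 10]{E}. As $K\otimes\mathbb Z_p$ contains a hyperbolic plane, it has a primitive vector of each norm. So every element of $\mathbb Z_p$ is the first coordinate of a vector in $\mathcal K_px$.

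Let $p\in S$ and let $y\in L_p$ be primitive. Since $V$ is an irreducible representation of $G$, the first coordinate of $gy$ is a nonconstant function of $g$. Since $\mathcal K_p$ is Zariski dense, its differential is nonzero at some point of $\mathcal K_p$. By the implicit function theorem, there is a ball in $\mathbb Z_p$ that consists of first coordinates of $\mathcal K_py'$ for every $y'$ near $y$. The primitive vectors form a compact set, so finitely many balls suffice.

The Chinese remainder theorem now gives a positive integer $a$, bounded independently of $x$, such that each orbit $\mathcal K_px$ contains a vector $(a,b_p,\kappa_p)$. These orbits are open in the quadric of norm $Q(x)$. Choose $\kappa\in K$ close to $\kappa_p$ for $p\in S$ and for $p\mid a$, and put $b=(Q(x)-Q(\kappa))/a$. At all other primes $(a,b,\kappa)$ is a primitive vector of $L_p$. Hence $(a,b,\kappa)\in\mathcal Kx$, and Lemma \ref{Local-Global} applies.
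\end{proof}

Fix $w_0\in K\cap\mathcal C$ and a positive integer $R$ divisible by $(2a_0)!$ and by $2Q(w_0)\det K$.

Let $\psi\in\mathcal U$ be nonconstant, and denote by $\ord_x\psi$ its order along $x^\perp$. This depends only on the line through $x$. For $l\in\mathbb Q_{>0}$ and $\kappa\in V_0$, we put
\[c_\psi(l,\kappa)=\ord_{(1,\,l-Q(\kappa),\,\kappa)}\psi.\]
The vector on the right has norm $l$. Using the $t_\xi$, we see that $c_\psi(l,\kappa)$ depends only on $l$ and on $\kappa$ modulo $K$. Define
\begin{align*}
m(\psi)&=\max\{Q(x): x\in L\text{ primitive},\ Q(x)>0,\ \ord_x\psi\neq 0\},\\
h(\psi)&=\max\{l: c_\psi(l,\kappa)\neq 0\text{ for some }\kappa\}.
\end{align*}
The first maximum exists because the divisor of $\psi$ has finitely many components modulo $\Gamma$.

\begin{Cor}\label{Top}
The maximum $h=h(\psi)$ exists, and $a_0^{-2}m(\psi)\leq h\leq m(\psi)$. If $l>h/2$ and $c_\psi(l,\kappa)\neq 0$, then $(1,l-Q(\kappa),\kappa)\in R^{-1}L$.
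\end{Cor}
\begin{proof}
The numbers $l$ that occur are the $Q(x)/a^2$, where $x\in L$ is primitive with first coordinate $a>0$ and $\ord_x\psi\neq 0$. By Lemma \ref{Bounded-a}, one of them is at least $a_0^{-2}m(\psi)$. Those exceeding $\frac12a_0^{-2}m(\psi)$ have $a<2a_0$. So they are finite in number, and for them $a\mid R$.
\end{proof}

\section{Matrices of Theta Series}
\noindent
In this section, we show that multiplication by a suitable matrix of theta series always produces large coefficients.

Let $\Lambda$ be a positive definite even lattice of rank $2k$, where $k\in\frac12\mathbb Z_{>0}$, with dual $\Lambda'$ and discriminant form $D=\Lambda'/\Lambda$. For $\tau$ in the upper half plane $\mathbb H$, write $y=\operatorname{Im}\tau$ and $q=e^{2\pi i\tau}$. The series $\theta_\gamma=\sum_{\lambda\in\gamma}q^{Q(\lambda)}$, $\gamma\in D$, are the components of a modular form of weight $k$ for the Weil representation $\rho_D$ \cite[Theorem 4.1]{B98}. Given an orthogonal decomposition $D=D_1\oplus D_2$, we arrange them into a matrix
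\[\Theta(\tau)=\big(\theta_{\alpha+\beta}(\tau)\big)_{\beta\in D_2,\,\alpha\in D_1}:\ \mathbb C[D_1]\rightarrow\mathbb C[D_2].\]
We have $\rho_D=\rho_{D_1}\otimes\rho_{D_2}$ and both factors are unitary. Therefore the singular values of $y^{k/2}\Theta(\tau)$ are invariant under $\SL_2(\mathbb Z)$.

Let $\Lambda_1\subset\Lambda'$ be the preimage of $D_1$, and let $0<\epsilon<1/24$ be rational. We call the decomposition \emph{$\epsilon$-separated} if for each $\alpha\in D_1$ there is $\lambda_\alpha\in\Lambda'$ with $D_1$-component $\alpha$, such that
\begin{equation}\label{Separated}
\sum_{\alpha\in D_1}Q(\lambda_\alpha)\leq\epsilon,\qquad
\sum_{\substack{\lambda\in\lambda_\alpha+\Lambda_1\\ \lambda\neq\lambda_\alpha}}e^{-\pi(Q(\lambda)-Q(\lambda_\alpha))}\leq\frac12\quad\text{for each }\alpha.
\end{equation}
We assume this for the rest of the section.

Fix a positive integer $N_0$ such that $\epsilon$ and all values of $Q$ on $\Lambda'$ lie in $N_0^{-1}\mathbb Z$. Let $\mathcal A$ be the ring of power series in $\zeta=q^{1/N_0}$ with polynomially bounded coefficients. Equivalently, $\mathcal A$ consists of the holomorphic functions on the unit disc that are $O((1-|\zeta|)^{-B})$ for some $B$. By H\"ormander's theorem \cite[Theorem 1]{H}, elements $f_1,\ldots,f_s$ generate the unit ideal of $\mathcal A$ if $\sum|f_i|$ is bounded below by a positive constant. All implied constants in this section may depend on $\Lambda$, the decomposition, $\epsilon$ and $N_0$.

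\begin{Lem}\label{Inverse}
(1) For all $\tau\in\mathbb H$ and $f\in\mathbb C[D_1]$, we have
\[\|\Theta(\tau)f\|\gg y^{6\epsilon-k/2}\,|\eta(\tau)|^{24\epsilon}\,\|f\|.\]

(2) There are $\delta\in[0,\epsilon]\cap N_0^{-1}\mathbb Z$ and a matrix $U$ over $\mathcal A$ with $U\Theta=\eta^{24\delta}I$.
\end{Lem}
\begin{proof}
Let $\beta_\alpha$ be the $D_2$-component of $\lambda_\alpha$. The row of $\Theta$ indexed by $\beta_\alpha$ collects the terms $q^{Q(\lambda)}$ with $\lambda\in\lambda_\alpha+\Lambda_1$. By \eqref{Separated}, all such $\lambda\neq\lambda_\alpha$ have $Q(\lambda)>Q(\lambda_\alpha)$. Choose $\alpha$ with $|f_\alpha|$ maximal. For $y\geq 1/2$, we obtain
\[|(\Theta f)_{\beta_\alpha}|\geq\tfrac12|q|^{Q(\lambda_\alpha)}|f_\alpha|\gg|q|^\epsilon\|f\|.\]
Since $6\epsilon<k/2$, this gives $y^{k/2}\|\Theta f\|\gg(y^6|\eta|^{24})^\epsilon\|f\|$ on the standard fundamental domain. Both $y^6|\eta|^{24}$ and the least singular value of $y^{k/2}\Theta$ are invariant, so (1) follows.

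Put $s=|D_1|$ and let $\Phi$ be the vector of all $s\times s$ minors of $\Theta$. By (1), it has no zero in $\mathbb H$. Its norm is the product of the singular values, so $y^{sk/2}\|\Phi\|$ is invariant. The row $\beta_\alpha$, divided by $q^{Q(\lambda_\alpha)}$, tends to the unit vector indexed by $\alpha$ as $y\to\infty$. Hence the least exponent $\delta$ of $q$ in $\Phi$ satisfies $\delta\leq\sum Q(\lambda_\alpha)\leq\epsilon$.

Let $\Phi_0=\eta^{-24\delta}\Phi$ and $k_0=sk/2-6\delta>0$. Then $\|\Phi_0\|\asymp 1$ on the fundamental domain and $y^{k_0}\|\Phi_0\|$ is invariant. So $\|\Phi_0(\tau)\|\asymp(y^*/y)^{k_0}$, where $y^*$ is the imaginary part of the reduced point equivalent to $\tau$. We have $y\leq y^*\leq\max(y,1/y)$. Therefore the entries of $\Phi_0$ lie in $\mathcal A$ and generate the unit ideal. This writes $\eta^{24\delta}$ as an $\mathcal A$-linear combination of the minors of $\Theta$, and Cramer's rule gives (2).
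\end{proof}

For a vector-valued series $A=\sum_{j\geq 0}A_jq^j$, put $\sigma_J(A)=\sum_{j<J}\|A_j\|$. Note that the next proposition assumes no bound on the coefficients of $P$.

\begin{Prop}\label{Growth}
Let $P$ be a polynomial in $q^{1/N_0}$ with coefficients in $\mathbb C[D_1]$ and constant term $P_0$. Then, uniformly in $P$ and $J\geq 1$,
\[\sigma_J(\Theta P)\gg\|P_0\|\,J^{k/2-13\epsilon}.\]
\end{Prop}
\begin{proof}
Write $A=\Theta P$ and $\sigma=\sigma_J(A)$, and let $[\,\cdot\,]$ denote truncation to exponents less than $J$. Put $f=[\eta^{24\delta}P]$. By Lemma \ref{Inverse}(2), $f=[U[A]]$, so the coefficients of $f$ are $O(\sigma J^{B})$ for a fixed $B$. Since $\delta<J$, the polynomial $f$ begins with $P_0q^\delta$.

The series $\Theta f$ and $\eta^{24\delta}[A]$ agree in exponents less than $J$. The entries of $\Theta$ lie in $\mathcal A$, and so does $\eta^{24\delta}$ because $|\eta|^{24}\ll y^{-6}$. Hence
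\[\Theta f=\eta^{24\delta}[A]+\sum_{j\geq J}E_jq^j,\qquad \|E_j\|\ll\sigma j^{B'},\]
for a fixed $B'$. Take $y=B''\log(2J)/J$ with $B''$ fixed and so large that the last sum is $O(\sigma)$. Then $y\ll 1$, and on the line $\operatorname{Im}\tau=y$ we have $\|\Theta f\|\ll y^{-6\epsilon}\sigma$. By Lemma \ref{Inverse}(1),
\[\|q^{-\epsilon-\delta}\eta^{24\epsilon}f\|\ll y^{k/2-12\epsilon}\sigma\ll J^{-k/2+13\epsilon}\sigma\]
on this line. The function on the left is a power series in $\zeta$ with constant term $P_0$, and the maximum principle finishes the proof.
\end{proof}

\section{Restriction to a Modular Curve}
\noindent
In this section, we choose a modular curve on which every nonconstant special unit has many zeros and poles. From now on $\epsilon=1/100$.

For $w\in K\cap\mathcal C$, put $N=-Q(w)$, let $W$ be the orthogonal complement of $w$ in $V_0$, and put $\Lambda=K\cap W$. We write $\kappa^W$ for the projection of $\kappa\in V_0$ to $W$. The lattice $(\Lambda,RQ)$ is even and positive definite of rank $n-1$. Its discriminant form is $D=R^{-1}\Lambda'/\Lambda$, where $\Lambda'$ now denotes the dual with respect to $Q$. Let $D=D_1\oplus D_2$, where $|D_1|$ divides a power of $R$ and $|D_2|$ is prime to $R$.

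\begin{Lem}\label{Choice}
We can choose $w$ such that this decomposition is $\epsilon$-separated and every element of $D_2$ is the class of $\kappa^W$ for some $\kappa\in K$.
\end{Lem}
\begin{proof}
We take $w\in w_0+R^2K$. Then $Q(w)$ and $Q(w_0)$ have the same valuation at each prime dividing $R$. The index of $\Lambda\oplus\mathbb Zw$ in $K$ divides $2Q(w)$, so $|\Lambda'/\Lambda|$ divides $2Q(w)\det K$. Hence the part of $|\Lambda'/\Lambda|$ composed of primes dividing $R$ is a divisor of $R$. It follows that
\[|D_1|\leq R^n,\qquad R^2D_1=0,\qquad D_2=R^2D=(R\Lambda'+\Lambda)/\Lambda.\]
The projection $K'\to\Lambda'$ is surjective and $RK'\subset K$, which proves the second assertion.

Keep $w$ in a fixed narrow cone around $w_0$. We may choose it not orthogonal to any member of a given finite set of nonzero vectors of $K$, and in this way the minimum of $\Lambda$ becomes as large as we please. By transference \cite{Ban}, the covering radius of $\Lambda'$ then tends to zero. The vectors with a given $D_1$-component include a coset of $R\Lambda'$, so the $\lambda_\alpha$ can be taken arbitrarily short. The minimum of $\Lambda_1\subset R^{-2}\Lambda$ tends to infinity. Both conditions in \eqref{Separated} therefore hold eventually.
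\end{proof}

We fix such a $w$, and implied constants may depend on it. Let $M=\mathbb Q^2\oplus\mathbb Qw$, so that $V=M\oplus W$. To $v=(a,b,tw)\in M$ we attach the quadratic polynomial
\[f_v(z)=aNz^2-2tNz+b\]
of discriminant $-4NQ(v)$. This identifies $\Spin(M)\subset G$ with $\SL_2$, acting on binary quadratic forms as usual and trivially on $W$. If $Q(v)>0$, let $z_v\in\mathbb H$ be the root of $f_v$. Choose a torsion-free subgroup $\Gamma_C\subset\SL_2(\mathbb Z)\cap\Gamma'$ of finite index, and let $C$ be the compactification of $\Gamma_C\backslash\mathbb H$.

For $\psi\in\mathcal U$, define a $\Gamma_C$-invariant function on $\mathbb H$ by
\[\mu_\psi(z_v)=\sum_{\lambda\in W}\ord_{v+\lambda}\psi,\]
and by $\mu_\psi(z)=0$ if $z$ is not a CM point. The sum is finite, since all the divisors in it pass through $z_vw\in\mathcal H$. We shall see in Section 4 that $\mu_\psi$ is the divisor of the restriction of $\psi$. Put
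\[|\psi|_C=\sum_{z\in\Gamma_C\backslash\mathbb H}|\mu_\psi(z)|.\]

\begin{Lem}\label{Counting}
(1) For each $m\geq 1$, there is a set of $O(m^{3/2})$ points of $C$ that contains the support of $\mu_\psi$ whenever $m(\psi)\leq m$.

(2) Let $z$ be a CM point of discriminant $-\Delta$. There are $\gg\Delta^{1/2-\epsilon}$ CM points $z'$ on $C$ of the same discriminant with $\mu_\psi(z')=\mu_\psi(z)$ for all $\psi\in\mathcal U$.
\end{Lem}
\begin{proof}
A point of the support is $z_v$, where $v$ is the projection to $M$ of some $(a,b,\kappa)\in L$ of norm at most $m$. Then $f_v=aNz^2+(\kappa,w)z+b$ is integral, and its discriminant lies in $[-4Nm,0)$. Counting reduced forms gives (1).

For (2), write $z=z_v$ with $f_v$ primitive, integral and positive. Let $f_{v''}$ lie in the genus of $f_v$. Every binary form over $\mathbb Z_p$ has an improper automorphism, so $v''=gv$ with $g\in\SL_2(\hat{\mathbb Z})$. Since $\SL_2(\mathbb Z)$ is dense in $\SL_2(\hat{\mathbb Z})$, the class of $v''$ contains a vector $v'=kv$ with $k\in\mathcal K\cap\SL_2(\hat{\mathbb Z})$. Then $v'+\lambda=k(v+\lambda)$ for each $\lambda\in W$. By Lemma \ref{Local-Global}, $\mu_\psi(z_{v'})=\mu_\psi(z_v)$. There are $\Delta^{o(1)}$ genera, so by Siegel's theorem \cite{S} each has $\gg\Delta^{1/2-\epsilon}$ classes.
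\end{proof}

\begin{Prop}\label{Key}
For every nonconstant $\psi\in\mathcal U$, we have
\[|\psi|_C\gg m(\psi)^{\frac{n+1}{4}-14\epsilon}.\]
Moreover, for each $B$ only finitely many classes in $\mathcal U/\mathbb C^\times$ satisfy $|\psi|_C\leq B$.
\end{Prop}
\begin{proof}
Let $h=h(\psi)$ and choose $\kappa_0$ with $c_\psi(h,\kappa_0)\neq 0$. By Corollary \ref{Top}, $\kappa_0\in R^{-1}K$, so $\kappa_0^W$ defines an element of $D$. Let $\alpha_0$ be its $D_1$-component. For $\lambda\in R^{-1}\Lambda/\Lambda\subset D_1$, put
\[P_{\alpha_0+\lambda}=\sum_{h/2<l\leq h}c_\psi(l,\kappa_0+\lambda)\,q^{R(h-l)},\]
and let the remaining components of $P$ be zero. By Corollary \ref{Top}, only $l\in R^{-2}\mathbb Z$ occur. So $P$ is a polynomial in $q^{1/R}$, and its constant term is a nonzero integral vector.

By Lemma \ref{Choice}, for each $\beta\in D_2$ there is $\kappa_\beta\in\kappa_0+K$ such that $\kappa_\beta^W$ has class $\alpha_0+\beta$. Write $\kappa_\beta=t_\beta w+\kappa_\beta^W$. For rational $d>h/2$, let
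\[v(\beta,d)=(1,\ d+Nt_\beta^2,\ t_\beta w)\in M.\]
This vector has norm $d$. By Corollary \ref{Top}, a vector of $v(\beta,d)+W$ can occur in the divisor of $\psi$ only if its last coordinate lies in $R^{-1}K$, hence in $\kappa_\beta+R^{-1}\Lambda$. Since $c_\psi$ is periodic modulo $K$, we get
\[\mu_\psi(z_{v(\beta,d)})=\sum_{\lambda\in R^{-1}\Lambda}c_\psi\big(d+Q(\kappa_\beta^W+\lambda),\ \kappa_0+\lambda\big).\]
This is the coefficient of $q^{R(h-d)}$ in $(\Theta P)_\beta$, where $\Theta$ is the matrix of $(\Lambda,RQ)$. We apply Proposition \ref{Growth} with $R\mid N_0$, $k=(n-1)/2$ and $J=Rh/2\geq 1$, and obtain
\begin{equation}\label{Lower}
\sum_{\beta\in D_2}\ \sum_{d>h/2}|\mu_\psi(z_{v(\beta,d)})|\gg h^{\frac{n-1}{4}-13\epsilon}.
\end{equation}

Consider a nonzero term of \eqref{Lower}, and put $v=v(\beta,d)$. By Corollary \ref{Top}, $v$ is the projection of a vector of $R^{-1}L$, so $Rf_v$ is integral. Its leading coefficient is $RN$. Hence $z_v$ has discriminant $-\Delta$ with $\Delta=4NR^2d/g^2$ for some divisor $g$ of $RN$. In particular $\Delta\gg h$, and each $\Delta$ arises from a bounded number of pairs $(\beta,d)$. By Lemma \ref{Counting}(2), the left side of \eqref{Lower} is $O(h^{-1/2+\epsilon}|\psi|_C)$. As $h\asymp m(\psi)$, the inequality follows.

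If $|\psi|_C\leq B$, then $m(\psi)$ is bounded, and Lemma \ref{Counting}(1) leaves finitely many possibilities for $\mu_\psi$. If $\mu_\psi=\mu_{\psi'}$, then $|\psi/\psi'|_C=0$, so $\psi/\psi'$ is constant by the inequality.
\end{proof}

\section{The Finiteness Theorem}
\noindent
In this section, we prove the unit equation theorem for $\mathcal U$. We call a vanishing sum \emph{non-degenerate} if no nonempty proper subsum vanishes. We first recall a weak form of the inequality of Brownawell and Masser \cite{BM} and Voloch \cite{V}.

\begin{Thm}[Brownawell--Masser, Voloch]\label{ABC}
Let $u_1+\cdots+u_r=0$ be a non-degenerate sum of nonzero rational functions on a compact Riemann surface of genus $g$. If all their zeros and poles lie in a finite set $S$, then $\deg(u_i/u_j)\leq r^2(2g+|S|)$ for all $i,j$.
\end{Thm}

A function on $X$ may vanish or have a pole along our curve, so we restrict it by taking a leading coefficient. Let $u\in W\otimes\mathbb R$ with $Q(u)=N$. The points $zw+su$ of $\mathcal H$ form a copy $\mathcal H_u$ of $\mathbb H^2$ with coordinates $(z+s,z-s)$, on which $\SL_2(\mathbb R)$ acts diagonally. Let $F$ be a holomorphic modular form of weight $k$ for $\Gamma'$ that does not vanish identically on $\mathcal H_u$, and write
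\[F(zw+su)=F^*(z)s^{\nu(F)}+O(s^{\nu(F)+1}),\qquad F^*\neq 0.\]
Then $F^*$ is a modular form of weight $2k+2\nu(F)$ for $\Gamma_C$. It is holomorphic at the cusps, as one sees from the Fourier expansions of the forms $F|\gamma$, $\gamma\in\SL_2(\mathbb Z)$. We extend $\nu$ and ${}^*$ to quotients of such forms. For a quotient $f$ of weight zero, $f^*$ is a meromorphic modular form of weight $2\nu(f)$.

The surfaces $\mathcal H_u$ together contain $i\mathcal C$, so a given $F\neq 0$ vanishes on $\mathcal H_u$ only for $u$ in a proper real analytic subset of the ellipsoid $Q(u)=N$. Given countably many nonzero functions on $X$, we can therefore choose $u$ so that ${}^*$ is defined for all of them. We also require that $(\lambda,u)\neq 0$ for every nonzero $\lambda\in W$.

\begin{Lem}\label{Divisor}
Let $\psi\in\mathcal U$. The order of $\psi^*$ at any point $z_0\in\mathbb H$ is $\mu_\psi(z_0)$.
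\end{Lem}
\begin{proof}
Near $z_0w$, the function $\psi$ is a unit times $\prod(x,\tilde Z)^{\ord_x\psi}$, the product being over the components $x^\perp$ through this point. Write $x=v+\lambda$ with $v=(a,b,tw)\in M$ and $\lambda\in W$. For $Z=zw+su$, equation \eqref{Equation} gives
\[(x,\tilde Z)=f_v(z)+(\lambda,u)s-aNs^2.\]
If $v=0$, the leading coefficient in $s$ is a nonzero constant. If $v\neq 0$, it is $f_v(z)$, which has a simple zero at $z_0$. The nonzero $v$ with $f_v(z_0)=0$ are all proportional, and the lemma follows.
\end{proof}

\begin{Thm}\label{Main}
Let $n\geq 6$ and $r\geq 2$, and let $E\subset\mathbb C(X)$ be a finite-dimensional $\mathbb C$-subspace. There is a finite set $\Sigma\subset\mathcal U/\mathbb C^\times$ with the following property. If
\[f_1\psi_1+\cdots+f_r\psi_r=0,\qquad f_i\in E,\quad\psi_i\in\mathcal U,\]
is non-degenerate, then the class of $\psi_i/\psi_j$ lies in $\Sigma$ for all $i,j$.
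\end{Thm}
\begin{proof}
Suppose not, and take a sequence of such relations in which infinitely many classes occur. Passing to a subsequence, we may assume that for each pair $(i,j)$ the class of $\psi_i/\psi_j$ either is constant or never repeats. In the second case, $|\psi_i/\psi_j|_C\to\infty$ by Proposition \ref{Key}. The first case defines an equivalence relation on the indices, with at least two classes.

For each equivalence class $I$, let $\psi_I$ be one of the $\psi_i$ with $i\in I$, and put $g_I=\sum_{i\in I}f_i\psi_i/\psi_I$. Then
\[\sum_Ig_I\psi_I=0.\]
The $g_I$ are nonzero by non-degeneracy, and they lie in a fixed finite-dimensional space. Write them as $F/F_0$, where $F_0$ is a fixed holomorphic form and $F$ has the same weight. Choose $u$ as above for all the forms and functions in our sequence. The restrictions of the $F$ to $\mathcal H_u$ lie in a finite-dimensional space, so $\nu(F)$ is bounded. Hence $F^*$ has bounded weight, and $g_I^*$ has a bounded number of zeros and poles on $C$, counted with multiplicity.

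Among the terms $g_I\psi_I$, take those for which $\nu$ is least. Their leading coefficients $g_I^*\psi_I^*$ have the same weight and add up to zero. Choose a minimal vanishing subsum. It has at least two terms, and we may assume that its index set $\mathcal I$ is constant along the sequence. Let
\[m=\max\{m(\psi_I/\psi_{I'}): I,I'\in\mathcal I,\ I\neq I'\}.\]
Dividing the subsum by one of its terms gives a non-degenerate sum of rational functions on $C$. By Lemmas \ref{Divisor} and \ref{Counting}(1), their zeros and poles lie in a set of $O(m^{3/2})$ points. So Theorem \ref{ABC} yields
\begin{equation}\label{Upper}
|\psi_I/\psi_{I'}|_C\ll m^{3/2}\qquad\text{for all }I,I'\in\mathcal I.
\end{equation}
Now apply Proposition \ref{Key} to a pair for which the maximum $m$ is attained. Since $n\geq 6$, we get
\[m^{1.61}\leq m^{\frac{n+1}{4}-14\epsilon}\ll m^{3/2}.\]
Thus $m$ is bounded. Then the left side of \eqref{Upper} is bounded too, which is a contradiction.
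\end{proof}

The statement in the introduction is the case $E=\mathbb C$ and $\psi_i=\Psi_i/\Psi_1$. The usual passage from unit equations to subvarieties of tori, as in Laurent \cite{L}, gives the following.

\begin{Cor}\label{Laurent}
Let $Y\subset\mathbb G_m^r$ be a closed subvariety defined over $\mathbb C(X)$. The points of $Y\cap\,\mathcal U^r$ that lie on no positive-dimensional coset contained in $Y$ fall into finitely many classes modulo $(\mathbb C^\times)^r$.
\end{Cor}
\begin{proof}
Fix finitely many equations for $Y$. At such a point $\psi$, each of them splits into non-degenerate subsums. Consider the differences $e\in\mathbb Z^r$ of the exponents of two monomials in the same subsum. The coset through $\psi$ of the common kernel of these characters lies in $Y$, so they generate a subgroup of finite index in $\mathbb Z^r$. By Theorem \ref{Main}, each $\psi^e$ lies in a finite set modulo constants. It remains to recall that $\mathcal U/\mathbb C^\times$ is torsion-free.
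\end{proof}

\section{Hecke Eigenforms and Additive Lifts}
\noindent
In this section, we apply Theorem \ref{Main} to the translates of a single form. Here $\mathcal K=\prod_p\mathcal K_p$ is arbitrary, the weight is allowed to vary, and forms are counted up to scalars. Call an odd prime $p$ \emph{good} if $\mathcal K_p$ is the stabilizer of a unimodular lattice $L_p\subset V\otimes\mathbb Q_p$. Almost all primes are good. For such $p$, the group $\Gamma$ is dense in $\mathcal K_p$, which acts irreducibly on $L_p/pL_p$. So the only $\Gamma$-stable lattices in $V\otimes\mathbb Q_p$ are the multiples of $L_p$.

\begin{Thm}\label{Translates}
Let $p$ be a good prime, and let $g_1,\ldots,g_r\in\SO^+(V)$ be such that the lattices $g_i^{-1}L_p$ are distinct. Then for all but finitely many special forms $\Psi$, the forms $\Psi|g_1,\ldots,\Psi|g_r$ are linearly independent.
\end{Thm}
\begin{proof}
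The quotients $\psi_{ij}=(\Psi|g_i)/(\Psi|g_j)$ are special units for $\bigcap_ig_i^{-1}\Gamma g_i$. If the translates are dependent, then Theorem \ref{Main} places some $\psi_{ij}$ with $i\neq j$ in a fixed finite set, up to scalars. So it suffices to show that the class of $\psi_{ij}$ determines $\Psi$.

Suppose that $\Psi$ and $\Psi'$ give the same class and are not proportional. Then the divisor of $\Psi/\Psi'$ is nonzero and invariant under $\Gamma$ and $g=g_ig_j^{-1}$. The stabilizer of its support is a proper closed subgroup of the identity component of $\SO(V\otimes\mathbb R)$. Its Lie algebra is normalized by the Zariski dense group $\Gamma$, so it is a proper ideal of $\mathfrak{so}(n,2)$ and hence zero. The stabilizer is therefore discrete and contains the image of $\Gamma$ with finite index. In particular it preserves a lattice in $V\otimes\mathbb Q_p$. This forces $gL_p=L_p$, contrary to the hypothesis.
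\end{proof}

By a \emph{Hecke operator at $p$} we mean the operator $T$ of a double coset $\Gamma g\Gamma$, where $g\in G(\mathbb Q)$ lies in $\mathcal K_\ell$ for every $\ell\neq p$ but not in $\mathcal K_p$. It acts on the forms with trivial character.

\begin{Cor}\label{Eigen}
Let $T$ be a Hecke operator at a good prime and let $d\geq 1$. Only finitely many special forms, and in particular only finitely many Borcherds products for a given lattice in $V$, are sums of at most $d$ eigenforms of $T$.
\end{Cor}
\begin{proof}
Such a form is annihilated by a monic polynomial in $T$ of degree $d$. The cosets $\Gamma g_i$ occurring in $1,T,\ldots,T^d$ form a fixed finite set, and they give distinct lattices $g_i^{-1}L_p$. By Theorem \ref{Translates}, we only need to check that some coset occurs in $T^d$ but in no lower power. Otherwise the monoid generated by $\Gamma$ and $g$ would consist of finitely many cosets. It would then be bounded in $G(\mathbb Q_p)$ and would map some lattice into itself. This gives $gL_p=L_p$, which is excluded.
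\end{proof}

Let $L_0\subset V$ be an even lattice. By an \emph{additive lift} for $L_0$ we mean a modular form of integral weight obtained by integrating a vector-valued form, with regularization if necessary, against theta functions
\[\theta_\gamma(\tau,Z)=\sum_{x\in\gamma}\varphi(x,\tau,Z),\qquad\gamma\in L_0'/L_0.\]
Here $Z$ runs over the cone above $\mathcal H$, and $\varphi(gx,\tau,gZ)=\varphi(x,\tau,Z)$. This covers the lifts of \cite[Theorem 14.3]{B98}, which include those of Oda, Rallis--Schiffmann and Gritsenko. The following relation is a version of the additive symmetries of Heim and Murase \cite{HM13}.

\begin{Lem}\label{Symmetry}
Let $p\nmid 2\det L_0$ be a prime that is a square in $\mathbb Q_\ell$ for every $\ell\mid 2\det L_0$, and put $L_p=L_0\otimes\mathbb Z_p$. There are $g_0^\pm,\ldots,g_p^\pm\in\SO^+(V)$ such that the $2p+2$ lattices $(g_i^\pm)^{-1}L_p$ are distinct and every additive lift $\Psi$ for $L_0$ satisfies
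\[\sum_{i=0}^p\Psi|g_i^+=\sum_{i=0}^p\Psi|g_i^-.\]
\end{Lem}
\begin{proof}
The lattice $L_p$ splits two hyperbolic planes, so it has a sublattice $B$ for which $B'/B$ is the split quadratic space $\mathbb F_p^4$. The totally isotropic planes of this space form two rulings of $p+1$ planes each, and every nonzero isotropic vector lies on exactly one plane of each ruling. Their preimages $L_i^\pm$ are unimodular, and the characteristic functions satisfy $\sum_i1_{L_i^+}=\sum_i1_{L_i^-}$.

Each $L_i^\pm$ is $h_p^{-1}L_p$ for some $h_p\in\SO(V\otimes\mathbb Q_p)$. Changing $h_p$ by an element of $\SO(L_p)$, we may assume that its spinor norm is $1$ or $p$. Both values are spinor norms from $\SO^+(V)$. By the choice of $p$, they are also spinor norms from the discriminant kernel in $\SO(L_0\otimes\mathbb Z_\ell)$, for every $\ell\neq p$. Strong approximation for $G$ now gives $g_i^\pm\in\SO^+(V)$ that lie in these kernels and satisfy $(g_i^\pm)^{-1}L_p=L_i^\pm$.

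The series $\theta_\gamma(\tau,g_i^\pm Z)$ is the sum of $\varphi(x,\tau,Z)$ over the $x\in V$ that lie in $L_i^\pm$ and in $\gamma+L_0\otimes\mathbb Z_\ell$ for all $\ell\neq p$. So the relation holds for each $\theta_\gamma$, and hence for $\Psi$.
\end{proof}

\begin{Cor}\label{Additive}
Let $L_0$ be an even lattice of signature $(n,2)$ with $n\geq 6$. Only finitely many additive lifts for $L_0$ have all their zeros and poles on rational quadratic divisors. In particular, only finitely many of them are Borcherds products.
\end{Cor}
\begin{proof}
Choose $\mathcal K$ so that $\Gamma$ acts through the discriminant kernel of $L_0$. Then apply Theorem \ref{Translates} to the relation of Lemma \ref{Symmetry} for one sufficiently large $p$.
\end{proof}

\section{An Example}
\noindent
To see that the exceptions in our results do occur, we take for $L_0$ the orthogonal sum of two unimodular hyperbolic planes and the root lattice $D_8$, so that $n=10$.

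Let $\vartheta$ be the odd Jacobi theta function. Gritsenko \cite{G} showed that the additive lift $\Psi$ of $\vartheta(\tau,z_1)\cdots\vartheta(\tau,z_8)$ is a Borcherds product of weight $4$. Thus the finite set in Corollary \ref{Additive} is not empty. For each prime $p\equiv 1\pmod 8$, Lemma \ref{Symmetry} gives a linear relation between $2p+2$ translates of $\Psi$. No two of them are proportional, by the proof of Theorem \ref{Translates} with $\Psi'=1$. A minimal vanishing subsum is therefore a non-degenerate relation with nonconstant quotients, for a group whose level depends on $p$. By contrast, Corollary \ref{Additive} shows that $\Psi^j$ is an additive lift for $L_0$ for only finitely many $j$.

Finally, the length in Theorem \ref{Main} must be bounded, here as for every other lattice. Given any finitely generated subgroup of $\mathcal U/\mathbb C^\times$, choose $n+1$ special units that are multiplicatively independent modulo it. They are algebraically dependent, since $\dim X=n$. So some distinct monomials in them satisfy a non-degenerate linear relation, and the quotients of these monomials lie outside the given subgroup.

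\end{document}
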